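# Parameterized Relativistic Dynamical Formalism for the Phase and Contrast of Flavor Transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Plane-wave calculations in parameterized relativistic dynamics (PRD) predict a neutrino oscillation phase about half the conventional one when the masses are nearly equal. The transition probability is derived here for wave packets and any number of mass states, without an auxiliary clock. For mass distributions symmetric about the mass shell, one asymptotically sharp inequality fixes the phase and shows that halving it necessarily costs contrast. An oscillation of given phase and contrast then implies a lower bound on the absolute neutrino mass. The bound is extended to asymmetric distributions of limited width and applied to three flavors.

## 1. Introduction

Reactor and accelerator experiments now resolve neutrino oscillations in detail, and JUNO has measured the larger mass splitting at a baseline of many oscillation lengths [Adam, et al., 2026]. Such measurements test parameterized relativistic dynamics (PRD), in which states evolve in an invariant parameter $s$ and mass is an observable with a distribution [Stueckelberg, 1941; Horwitz and Piron, 1973; Fanchi, 1993].

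Fanchi [1998, 2016] treated two and three mass states by giving each a sharp eigenvalue of the evolution operator and reading $s$ from a separate clock particle. The resulting two-state phase contains an unspecified mass $m_\nu$, and is about half the conventional phase if $m_1\approx m_2\approx m_\nu$. The framework was extended to four states [Fanchi, 2019] and combined with mass models to estimate neutrino masses [Rusov and Vlasenko, 2012; Fanchi, 2023]. Horwitz and Aharonovich [2012] proposed a different mechanism based on a fifth gauge field.

Several related facts are known in the conventional theory. Averaging over arrival time selects components of equal energy [Stodolsky, 1998], a sharp determination of mass removes oscillations [Kayser, 1981], and broadened mass spectra damp them [Banks, et al., 2023]. The absolute mass enters the conventional phase only at relative order $m^2/E^2$ [Alves, et al., 2026].

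Here the PRD probability is calculated for normalizable states. The main result, Eq. (4.8), bounds the error in the factor of two and shows that full contrast is impossible. It limits the distance over which high contrast can persist, whatever the size of the packet, and yields the lower mass bound in Eq. (4.10). To our knowledge these constraints have not appeared before.

## 2. Mass Basis and Flavor Basis

We set $\hbar=c=1$ and use the metric $(+,-,-,-)$. The $N$ flavor states are related to $N$ mass states, with distinct masses $m_j>0$, by a unitary matrix:

$$|\nu_\alpha\rangle=\sum_j u_{\alpha j}|\nu_j\rangle \tag{2.1}$$

In vacuum the wave function of mass state $j$ obeys

$$-i\frac{\partial\psi_j}{\partial s}=K_j\psi_j,\qquad K_j=\frac{p^\mu p_\mu}{2m_j} \tag{2.2}$$

This is the complex conjugate of Eq. (2.8) of Fanchi [2016], so that packets built from $e^{-iEt}$ with $E>0$ advance in $t$ as $s$ increases. A normalized solution is

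$$\psi_j=\int\frac{d^4p}{(2\pi)^2}\,c_j(p)\,e^{-ip\cdot x+iK_j(p)s},\qquad \sum_j\int|c_j|^2d^4p=1 \tag{2.3}$$

We consider a beam along $z$, with $c_j$ supported in $p_z>0$ and $E>|\mathbf p_\perp|$. The variable $p_z$ can then be replaced by the eigenvalue $\kappa$ of $K_j$:

$$p^\mu p_\mu=2m_j\kappa,\qquad p_z=q_j\equiv\left(E^2-\mathbf p_\perp^2-2m_j\kappa\right)^{1/2} \tag{2.4}$$

Define

$$b_j(\kappa,E,\mathbf p_\perp)=(m_j/q_j)^{1/2}\,c_j(E,\mathbf p_\perp,q_j) \tag{2.5}$$

where $q_j$ is real and positive, and $b_j=0$ elsewhere. Since $|d\kappa/dp_z|=q_j/m_j$, the functions $b_j$ and $c_j$ have the same norm.

For a source of flavor $\alpha$ we write $b_j=u_{\alpha j}a_j$ with $\|a_j\|=1$. The amplitudes $a_j$ may carry spectator variables, such as spin or the state of the source. All inner products include these variables, so mixed states are covered.

We call the probability density $f_j(\kappa)$ of $\kappa$ in the state $a_j$ the *line* of mass state $j$. The mass shell in PRD is statistical. The condition $\langle p^\mu p_\mu\rangle_j=m_j^2$ reads

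$$\int\kappa f_j(\kappa)\,d\kappa=\frac{m_j}{2} \tag{2.6}$$

and the plane-wave calculation uses the sharp value $\kappa=m_j/2$. A line is *symmetric* if $f_j(m_j/2+y)=f_j(m_j/2-y)$ for all $y$. Different lines may have different shapes and widths, and the phases of the $a_j$ are unrestricted.

## 3. Transitions between Flavor States: Detection at a Fixed Distance

An oscillation experiment fixes the position of its detector and does not select events by their value of $s$. We therefore assume that every neutrino crossing the plane $z=L$ is counted, whatever the values of $s$, $t$ and $\mathbf x_\perp$. Integration over $s$ is the established way to pass from PRD events to observed currents [Arshansky, et al., 1983].

We use the arrival amplitude of Kijowski [1974], with $s$ in the role of time:

$$F_j=\left(\frac{p_z}{m_j}\right)^{1/2}\psi_j=\int\frac{d\kappa\,dE\,d^2p_\perp}{(2\pi)^2}\,b_j\,e^{iq_jz}\,e^{i\kappa s-iEt+i\mathbf p_\perp\cdot\mathbf x_\perp} \tag{3.1}$$

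Plancherel's theorem in $(s,t,\mathbf x_\perp)$ gives the probability of detecting flavor $\beta$:

$$P(\nu_\alpha\to\nu_\beta)=\int ds\,dt\,d^2x_\perp\Big|\sum_j u^*_{\beta j}F_j\Big|^2_{z=L}=\Big\|\sum_j u_{\alpha j}u^*_{\beta j}\,e^{iq_jL}a_j\Big\|^2 \tag{3.2}$$

Unitarity of $u$ makes these probabilities sum to one. Equation (3.2) shows that only components with equal $\kappa$ interfere, which is the analogue in $s$ of Stodolsky's equal-energy argument.

Expanding the norm and using $q_j^2-q_k^2=-2(m_j-m_k)\kappa$ gives

$$P(\nu_\alpha\to\nu_\beta)=\sum_{j,k}u_{\alpha j}u^*_{\beta j}u^*_{\alpha k}u_{\beta k}\,V_{jk} \tag{3.3}$$

$$V_{jk}=\Big\langle a_k,\ \exp\Big[-i(m_j-m_k)\kappa\,\frac{2L}{q_j+q_k}\Big]a_j\Big\rangle \tag{3.4}$$

These expressions are exact for any $N$ and any masses.

For a collimated ultrarelativistic packet with energy near $E_\nu$, we replace $2L/(q_j+q_k)$ by $\ell=L/E_\nu$:

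$$V_{jk}(\ell)=\big\langle a_k,\ e^{-i(m_j-m_k)\kappa\ell}\,a_j\big\rangle \tag{3.5}$$

Since $|e^{ix}-e^{iy}|\le\min\{2,|x-y|\}$, the error of this replacement is at most

$$\int|a_j||a_k|\,\min\Big\{2,\ |(m_j-m_k)\kappa|\,\Big|\frac{2L}{q_j+q_k}-\ell\Big|\Big\} \tag{3.6}$$

We use Eq. (3.5) from now on. A detector coupled to $\psi_j$ instead of $F_j$ multiplies $a_j$ by $(m_j/q_j)^{1/2}$. This factor is constant in the same limit, so it changes the weights of the mass states but not the normalized overlaps $V_{jk}$.

Two limiting cases show that the widths of the lines matter.

First, if the lines do not overlap, then $V_{jk}=0$ for $j\ne k$ at every distance. Sharp masses therefore give no oscillation in $L$.

Second, suppose the flavor is exactly pure at $L=0$. With $w_j=|u_{\alpha j}|^2$, this means $\|\sum_jw_ja_j\|=1$, so all $a_j$ with $w_j>0$ coincide. Their lines then have the same mean, which contradicts Eq. (2.6) if the flavor is mixed at all.

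A source that respects the mass shell must lie between these cases. We now determine how well it can do.

## 4. Application to a Pair of Mass States: Phase and Contrast

Choose any two of the $N$ states, with $m_j>m_k$, and write

$$\delta=m_j-m_k,\qquad W=e^{-i\delta\kappa\ell},\qquad V(\ell)=\langle a_k,Wa_j\rangle,\qquad |V(\ell)|=\cos\vartheta(\ell) \tag{4.1}$$

with $0\le\vartheta\le\pi/2$. We call $|V|$ the *contrast*. We say that the pair is *coherent up to* $\ell$ if

$$|V(0)|^2+|V(\ell')|^2>1\qquad\text{for all }0\le\ell'\le\ell \tag{4.2}$$

This is a weak requirement when the source is nearly pure. For example, if $|V(0)|=0.999$, the contrast need only stay above $0.045$.

Under Eq. (4.2), $V$ is continuous and nonzero. The accumulated phase $\varphi$ is the continuous function defined by

$$V(0)^*V(\ell)=|V(0)V(\ell)|\,e^{-i\varphi(\ell)},\qquad\varphi(0)=0$$

Equation (4.2) is equivalent to $\tan\vartheta(0)\tan\vartheta(\ell')<1$, so we may also define

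$$\eta(\ell)=\arcsin\big[\tan\vartheta(0)\tan\vartheta(\ell)\big]<\frac{\pi}{2} \tag{4.3}$$

The angle $\eta$ measures the loss of contrast at the two ends of the baseline.

For unit vectors $e_1,e_2,e_3$, split $e_1$ and $e_3$ into parts parallel and orthogonal to $e_2$. The Cauchy–Schwarz inequality for the orthogonal parts gives

$$\big|\langle e_1,e_3\rangle-\langle e_1,e_2\rangle\langle e_2,e_3\rangle\big|^2\le\big(1-|\langle e_1,e_2\rangle|^2\big)\big(1-|\langle e_2,e_3\rangle|^2\big) \tag{4.4}$$

This is the three-vector Gram inequality that Bong, et al. [2018] use to derive uncertainty relations for unitary operators; see also Massar and Spindel [2008].

Apply Eq. (4.4) to the triples $(a_j,a_k,Wa_j)$ and $(a_k,Wa_j,Wa_k)$. For both triples the product $\langle e_1,e_2\rangle\langle e_2,e_3\rangle$ equals $V(0)^*V(\ell)$, and the right side equals $\sin^2\vartheta(0)\sin^2\vartheta(\ell)$. Hence, for $n=j$ and $n=k$,

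$$\chi_n(\ell)\equiv\int f_n(\kappa)e^{-i\delta\kappa\ell}d\kappa=V(0)^*V(\ell)\,(1+\zeta_n),\qquad|\zeta_n|\le\sin\eta \tag{4.5}$$

In particular, $\chi_n$ does not vanish on $[0,\ell]$. We can therefore define a continuous angle $\gamma_n$ by

$$\chi_n=|\chi_n|\,e^{-im_n\delta\ell/2-i\gamma_n},\qquad\gamma_n(0)=0 \tag{4.6}$$

The number $1+\zeta_n$ is positive at $\ell=0$ and stays in the right half-plane. Its continuous argument is thus its principal argument, whose magnitude is at most $\eta$. Comparing phases in Eq. (4.5) gives

$$\Big|\varphi-\frac{m_n\delta\ell}{2}-\gamma_n\Big|\le\eta,\qquad n=j,k \tag{4.7}$$

No property of the lines has been used so far.

If line $n$ is symmetric, then $\chi_ne^{im_n\delta\ell/2}$ is real. It is also continuous, nonzero, and equal to one at $\ell=0$. It therefore stays positive, and $\gamma_n=0$.

Equation (4.7) then places $\varphi$ within $\eta$ of both $m_j\delta\ell/2$ and $m_k\delta\ell/2$. The larger of these two distances equals the distance from their midpoint plus half their separation. We conclude that **any pair with symmetric lines that is coherent up to $\ell$ satisfies**

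$$\boxed{\ \Big|\varphi-\frac{(m_j^2-m_k^2)L}{4E_\nu}\Big|+\frac{(m_j-m_k)^2L}{4E_\nu}\le\eta\ } \tag{4.8}$$

The origin may be moved to a near detector at $\ell_0$. One replaces $a_n$ by $e^{-im_n\kappa\ell_0}a_n$, which leaves the lines unchanged.

The first term of Eq. (4.8) controls the phase. The dynamical factors of Fanchi [2016] are $\alpha_{PRD}=\varphi/2$ and $\alpha_{Std}=(m_j^2-m_k^2)\ell/4$, so

$$\big|\alpha_{PRD}-\tfrac12\alpha_{Std}\big|\le\tfrac12\eta \tag{4.9}$$

Near equality of the masses has not been assumed, and the error is below $\pi/4$ however many cycles occur. The mass left unspecified in the plane-wave formula is $m_\nu=(m_j+m_k)/2$, separately for each pair.

The origin of the factor is visible in Eq. (2.4). Components that interfere at $\kappa=m_\nu/2$ have squared masses $m_jm_\nu$ and $m_km_\nu$, and these differ by half of $m_j^2-m_k^2$.

The second term of Eq. (4.8) has no counterpart in the plane-wave calculation. It forces $\eta>0$ for $L>0$. Since $\eta<\pi/2$, it also shows that coherence must fail at or before

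$$L_*=\frac{2\pi E_\nu}{(m_j-m_k)^2}$$

The contrast is therefore at most $1/\sqrt2$ somewhere in $[0,L_*]$, for every choice of symmetric lines.

Finally, Eq. (4.8) gives $\delta\le2(\eta/\ell)^{1/2}$, while Eq. (4.7) gives $m_k\delta\ell/2\ge\varphi-\eta$ and $m_j\delta\ell/2\le\varphi+\eta$. For $\varphi>\eta$, eliminating $\delta$ yields

$$\boxed{\ m_k\ge\frac{\varphi-\eta}{\sqrt{\eta L/E_\nu}},\qquad\frac{m_k}{m_j}\ge\frac{\varphi-\eta}{\varphi+\eta}\ } \tag{4.10}$$

The right sides contain only the phase, the contrasts and $L/E_\nu$. A single coherent half cycle, $\varphi=\pi$, already requires $m_k>m_j/3$. Nearly equal masses, an assumption of the earlier calculation, are thus a necessary condition for oscillations of high contrast.

## 5. Application to Particular Lines and Other Evolution Operators

We first show that the bounds are asymptotically sharp. Take Gaussian amplitudes

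$$a_n\propto\exp\big[-(\kappa-m_n/2)^2/4\sigma^2\big]$$

with a common dependence on the remaining variables. The tails beyond the range of Eq. (2.4) vanish in the ultrarelativistic limit. Completing the square in Eq. (3.5) gives

$$V_{jk}(\ell)=\exp\left[-i\frac{(m_j^2-m_k^2)\ell}{4}-(m_j-m_k)^2\left(\frac{1}{32\sigma^2}+\frac{\sigma^2\ell^2}{2}\right)\right] \tag{5.1}$$

Together with Eq. (3.3), this is a closed formula for every channel, including CP-violating terms. Narrow lines lose contrast at the source, and broad lines lose it in flight.

Put $A=\delta^2/16\sigma^2$ and $B=\delta^2\sigma^2\ell^2$, which can be chosen independently through $\sigma$ and $\ell$. The left side of Eq. (4.8) is $\delta^2\ell/4=\sqrt{AB}$, and

$$\sin^2\eta=(e^A-1)(e^{A+B}-1) \tag{5.2}$$

As $B\to0$ and $A/B\to0$, the ratio of the two sides of Eq. (4.8) tends to one. The first bound in Eq. (4.10) then tends to $m_k$. Neither bound can be improved by a constant factor.

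We next drop the symmetry assumption. Some restriction on the tails must remain. Moving a weight $\epsilon$ to a distance of order $1/\epsilon$ can shift the mean of a line by any fixed amount while changing $V$ by only $O(\epsilon^{1/2})$. The mean alone therefore does not control the oscillation.

Assume Eqs. (2.6) and (4.2), and suppose each line lies in an interval of length at most $\pi/(\delta\ell)$. Near the first oscillation maximum, this lets $p^\mu p_\mu$ range over an interval of length about $m_n^2$.

Let $\sigma_n$ be the standard deviation of line $n$, and put $S=\sin[\vartheta(0)+\vartheta(\ell)]$. Equation (4.5) gives $|\chi_n|\ge\cos[\vartheta(0)+\vartheta(\ell)]>0$. Let $\kappa,\kappa'$ be independent samples from $f_n$. Since $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$,

$$S^2\ge1-|\chi_n|^2=\big\langle1-\cos[\delta\ell(\kappa-\kappa')]\big\rangle\ge\Big(\frac{2\delta\ell\sigma_n}{\pi}\Big)^2 \tag{5.3}$$

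The widths also have a lower bound, by an overlap inequality of a known type [Fleming, 2001]. Write

$$\frac{\delta}{2}\langle a_k,a_j\rangle=\Big\langle\big(\kappa-\tfrac{m_k}{2}\big)a_k,\,a_j\Big\rangle-\Big\langle a_k,\,\big(\kappa-\tfrac{m_j}{2}\big)a_j\Big\rangle$$

The vector $(\kappa-m_n/2)a_n$ has norm $\sigma_n$ and is orthogonal to $a_n$. The two terms on the right are therefore bounded by $\sigma_k\sin\vartheta(0)$ and $\sigma_j\sin\vartheta(0)$. It follows that $\delta/2\le(\sigma_j+\sigma_k)\tan\vartheta(0)$, and Eq. (5.3) gives

$$\frac{(m_j-m_k)^2L}{4E_\nu}\le\eta'\equiv\frac{\pi}{2}\,S\tan\vartheta(0) \tag{5.4}$$

To bound $\gamma_n$, let $\xi=\delta\ell(\kappa-m_n/2)$. Then $\langle\xi\rangle=0$, $|\xi|\le\pi$, and $\langle\xi^2\rangle\le\pi^2S^2/4$. Hence

$$|\langle\sin\xi\rangle|\le\frac{\langle|\xi|^3\rangle}{6}\le\frac{\pi^3S^2}{24},\qquad\langle\cos\xi\rangle\ge1-\frac{\pi^2S^2}{8}$$

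If $S^2<8/\pi^2$, then $\langle\cos\xi\rangle$ is positive at this and every shorter baseline, so $|\gamma_n|<\pi/2$. Combining Eqs. (4.7) and (5.4) gives

$$m_k\ge\frac{\varphi-\eta-\bar\gamma}{\sqrt{\eta'L/E_\nu}},\qquad|\gamma_n|\le\bar\gamma\equiv\arctan\frac{\pi^3S^2}{24-3\pi^2S^2} \tag{5.5}$$

The mass bound thus survives for asymmetric lines. For $\vartheta(0)\ll\vartheta(\ell)\ll1$ and fixed $\varphi$, it is weaker than Eq. (4.10) by a factor $\sqrt{\pi/2}$.

The same argument identifies the feature of Eq. (2.2) responsible for these effects. Consider

$$K_n=\frac{p^\mu p_\mu-m_n^2}{2M_n}+\lambda_n,\qquad M_n>0 \tag{5.6}$$

with lines symmetric about the on-shell value $\kappa=\lambda_n$. The operator $W$ becomes $e^{-i\ell h(\kappa)}$, where

$$h(\kappa)=\tfrac12(m_j^2-m_k^2)+M_j(\kappa-\lambda_j)-M_k(\kappa-\lambda_k)$$

Because $h$ is affine, the derivation of Eq. (4.7) gives $|\varphi-\ell h(\lambda_n)|\le\eta$ for $n=j,k$. Therefore

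$$\Big|\varphi-\frac{\ell}{2}\big[m_j^2-m_k^2-(M_j+M_k)(\lambda_j-\lambda_k)\big]\Big|+\frac{\ell}{2}\,|M_j-M_k|\,|\lambda_j-\lambda_k|\le\eta \tag{5.7}$$

Equation (4.8) is the case $M_n=m_n$, $\lambda_n=m_n/2$. If instead all $\lambda_n$ are equal, the second term vanishes and the conventional phase returns. Within the family $M_n=m_n$, any shift of the central phase from its conventional value carries a compulsory loss of contrast.

## 6. Application to Neutrino Oscillation Experiments

We now take three flavors with symmetric lines and express $\eta$ through survival probabilities. Equation (3.3) gives

$$1-P(\nu_\alpha\to\nu_\alpha)=2\sum_{j>k}w_jw_k\,(1-\mathrm{Re}\,V_{jk}) \tag{6.1}$$

Let $\varepsilon$ be the disappearance probability at the source. Let $D>0$ be the part of Eq. (6.1) at the far detector that comes from the pairs $(3,1)$ and $(3,2)$. Assume both pairs are coherent up to that detector. For $k=1,2$, define

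$$x_k=1-|V_{3k}(0)|,\qquad y_k=1-|V_{3k}(\ell)|,\qquad\hat w_k=\frac{w_k}{w_1+w_2}$$

With $C=4w_3(1-w_3)\le1$, Eq. (6.1) implies

$$\varepsilon\ge\frac C2\sum_k\hat w_kx_k,\qquad D\le\frac C2\sum_k\hat w_k(2-y_k)$$

The second inequality gives $D\le C$. Using $D\le C\le1$, we obtain

$$\sum_k\hat w_kx_k\le X\equiv\frac{2\varepsilon}{D},\qquad\sum_k\hat w_ky_k\le Y\equiv2(1-D) \tag{6.2}$$

For each pair, Eq. (4.3) gives

$$(1-x_k)(1-y_k)\sin\eta_k=\sqrt{x_k(2-x_k)\,y_k(2-y_k)}\le2\sqrt{x_ky_k}$$

The smaller of the two angles, $\eta_{\min}$, therefore satisfies $(1-x_k-y_k)\sin\eta_{\min}\le2\sqrt{x_ky_k}$ for both $k$. Averaging with the weights $\hat w_k$ and applying the Cauchy–Schwarz inequality yields

$$\sin\eta_{\min}\le\frac{2\sqrt{XY}}{1-X-Y},\qquad X+Y<1 \tag{6.3}$$

Substitution in Eq. (4.10) bounds $m_3$ and at least one of $m_1,m_2$ from below. The result holds for either mass ordering and needs no values of the mixing angles.

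Table 1 evaluates these formulas for two sets of tolerances.

The accelerator rows use $L/E_\nu=500$ km/GeV, or $\ell=2534\ \mathrm{eV}^{-2}$, near the first minimum of muon neutrino survival. They assume $\varphi\ge3$ for both pairs and $D\ge0.95$.

The reactor rows use the JUNO baseline of 52.5 km at 4 MeV, or $\ell=6.65\times10^4\ \mathrm{eV}^{-2}$. They take $\varphi=83$, corresponding to a conventional splitting of $2.5\times10^{-3}\ \mathrm{eV}^2$. If the contrast of a pair stays above $v$ along the baseline, then $\sin\eta\le(1-v^2)/v^2$.

**Table 1. Lower Bounds on the Lighter Mass of the Pair for Assumed Tolerances**

| Setting | Tolerance | Upper bound on $\eta$ | Lower bound on mass |
|---|---|---|---|
| Accelerator | $\varepsilon\le10^{-2}$ | 0.105 | 0.17 eV |
| Accelerator | $\varepsilon\le10^{-3}$ | 0.033 | 0.32 eV |
| Accelerator | $\varepsilon\le2\times10^{-4}$ | 0.015 | 0.48 eV |
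| Reactor | $v>1/\sqrt2$ | $\pi/2$ | 0.25 eV |
| Reactor | $v\ge0.8$ | 0.60 | 0.41 eV |
| Reactor | $v\ge0.9$ | 0.24 | 0.65 eV |

These entries are conditional bounds and are not fits to data. The NOMAD appearance limits correspond to $\varepsilon\lesssim10^{-3}$ [Astier, et al., 2001, 2003], but were obtained at higher energies than those of long-baseline beams. Applying them assumes similar lines at both energies. Reactor disappearance amplitudes measure the product of the contrast and a mixing factor, so $v$ must come from a joint analysis.

The scale of the bounds is nevertheless significant. Every entry exceeds the cosmological limit of 0.12 eV on the sum of the masses [Aghanim, et al., 2020]. The tighter tolerances also exceed the KATRIN limit of 0.45 eV [Aker, et al., 2025]. Both limits were derived in the conventional theory and would need to be reexamined in PRD.

## 7. Conclusions

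The PRD transition probability was derived for wave packets, any number of mass states, and a detector that does not select on $s$. For coherent pairs with symmetric lines, the phase is half the conventional one, with an error set by the loss of contrast. That loss cannot vanish, and it gives an asymptotically sharp lower bound on the absolute mass. A similar bound holds for asymmetric lines of limited width.

Doubling the fitted mass-squared differences is therefore not sufficient to reconcile this form of PRD with an observed oscillation. Under the stated conditions on the lines, the masses must also be large enough to satisfy Eq. (4.10) or Eq. (5.5). Matter effects and a statistical analysis of the data remain to be treated.
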